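\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\title{A short construction of the stack of enriched structures and its smooth compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\RLC}{\mathbf{RLC}}
\newcommand{\WRLC}{\mathbf{WRLC}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ocal}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
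\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{intheorem}{Theorem}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Spelier showed that rich log curves form a smooth algebraic stack whose geometric points are Main\`o's enriched curves, and that weakly rich log curves give a smooth compactification of it. We give a short proof of both results. The compactification is constructed first, and has an explicit chart for each ordering of the nodes. The rich curves form an open subset of it. Their comparison with enriched structures takes place in a single chart, and reduces to glueing a line bundle along one cut of the dual graph.
\end{abstract}

\section{Introduction}
When smooth curves degenerate to a reducible one, the limit of a line bundle can be twisted by the components of the special fibre. The twists depend on the degeneration, and Main\`o \cite{maino} introduced enriched structures to keep track of them.

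\begin{definition}
Let $C$ be a prestable curve over an algebraically closed field $k$, with components $(C_v)_{v\in V}$. A \emph{regular smoothing} of $C$ is a prestable curve $\Ccal/k[[t]]$ with regular total space and smooth generic fibre, whose special fibre is identified with $C$. An \emph{enriched structure} on $C$ is an element of $\operatorname{Pic}(C)^V$ of the form $(\Ocal_{\Ccal}(C_v)|_C)_{v\in V}$ for some regular smoothing $\Ccal$.
\end{definition}

Biesel and Holmes \cite{BH} extended this notion to arbitrary bases, and constructed a moduli stack and a compactification. Spelier \cite{spelier} then gave a logarithmic description, in terms of the lengths of the edges in the cuts of the dual graph.\footnote{Cuts are minimal disconnecting sets of edges, also called bonds. See Section~\ref{sec:conv}.}

\begin{definition}[\cite{spelier}]
A log curve is \emph{rich} if, at each geometric point of the base, any two edges lying in a common cut have the same length. It is \emph{weakly rich} if, at each geometric point, every cut has a shortest edge.
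\end{definition}

These conditions define categories $\RLC\subset\WRLC$ fibred over log schemes. Let $\Mf$ be the stack of prestable curves. We reprove the main theorem of \cite{spelier}, together with its companion on the compactification (Theorems~1 and~2 of that paper).

\begin{intheorem}[Theorem~\ref{thm:rich}, Theorem~\ref{thm:maino}]\label{thm:A}
The category $\RLC$ is represented by an algebraic stack with log structure $\Min(\RLC)$, which is smooth over $\Z$ and log \'etale over $\Mf$. For a prestable curve $C$ over an algebraically closed field $k$, the $k$-points of the fibre of $\Min(\RLC)\to\Mf$ over $C$ are in canonical bijection with the enriched structures on $C$.
\end{intheorem}

\begin{intheorem}[Theorem~\ref{thm:weak}, Theorem~\ref{thm:rich}]\label{thm:B}
The category $\WRLC$ is represented by a log blowup $\Min(\WRLC)$ of $\Mf$, which is smooth over $\Z$ and proper over $\Mf$. The inclusion $\RLC\subset\WRLC$ is represented by a strict open immersion with dense image.
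\end{intheorem}

The whole argument is visible in the following example.

\begin{example}
Let the dual graph of $C$ be a triangle, and let $x_1,x_2,x_3$ be the smoothing parameters of the nodes. Any two edges form a cut. On the chart of the blowup where the lengths satisfy $\ell_1\le\ell_2\le\ell_3$, the coordinates $x_i$ are replaced by
\[
y_1=x_1,\qquad y_2=x_2/x_1,\qquad y_3=x_3/x_2,
\]
so this chart is smooth. The rich points over $C$ are those with $y_1=0$ and $y_2y_3\neq0$. A regular smoothing has $x_i=a_it+O(t^2)$ with $a_i\ne0$, and tends to the rich point $(0,a_2/a_1,a_3/a_2)$. The ratios $a_i/a_j$ are also the glueing data of the line bundles $\Ocal_{\Ccal}(C_v)|_C$.
\end{example}

In \cite{spelier}, the stack $\Min(\RLC)$ is constructed by classifying minimal objects and checking Gillam's criterion. It is then embedded in the blowup, using a theorem of Wise and a comparison of two notions of minimality. The bijection with enriched structures uses Main\`o's intrinsic characterisation of them, line bundles attached to piecewise linear functions, and the Borne--Vistoli description of log structures. None of this is needed here. A weakly rich curve is rich exactly when its classifying map lands in a certain open subset of the blowup, which gives representability and the open immersion in one step. For the bijection, we show that both sets are the same quotient of the set of regular smoothings. Smoothness follows from one lemma about two intersecting cuts, with no decomposition of the graph into circuit-connected components. We quote only the standard facts on log curves and log blowups stated in Section~\ref{sec:conv}.

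Several ingredients come from earlier work. The ideal we blow up and its modular meaning are Spelier's. So is the form of the basis in Proposition~\ref{prop:free}, and the two observations on characteristic monoids that prove Theorem~\ref{thm:rich} occur within his longer argument \cite[Sections~4 and~6]{spelier}. Main\`o already obtained her coarse space as an open subset of a blowup, and Abreu and Pacini \cite{AP} described the fibres of that blowup torically, using recursively defined preorders on the edges. Charts given by successive differences of ordered lengths appear in \cite{RSW}. Describing twists by their glueing data is classical; see \cite{maino} and \cite[Section~6]{EM}. Lemma~\ref{lem:cuts} is a case of a standard property of circuits in a matroid \cite[Section~4.1]{oxley}. We prove what we use from all of these.

The last section, on which the two theorems do not depend, extends the construction to $r$-rich curves for finite $r$. We do not revisit the case $r=\infty$ or the comparison with N\'eron models in \cite[Section~7]{spelier}.

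\section{Conventions and notation}\label{sec:conv}
We work over $\Z$. Log structures are fine and saturated, and $\Mbar_S$ is the characteristic sheaf of a log scheme $S$. Its stalks are partially ordered: $a\le b$ means that $b-a$ lies in the monoid. Log curves are vertical. A log curve over $S$ has at each geometric point $s$ a dual graph, whose edges have non-zero lengths $\ell(e)\in\Mbar_{S,s}$.

A graph $\Gamma=(V,E)$ is finite and connected, and may have loops and multiple edges. A set $B\subset V$ is \emph{connected} if it induces a non-empty connected subgraph, and $\partial B$ is the set of edges with exactly one end in $B$. If $B$ and $V\setminus B$ are both connected, then $\partial B$ is a \emph{cut}, with \emph{sides} $B$ and $V\setminus B$. For $F\subset E$, a set of vertices of the contraction $\Gamma/F$ is connected if and only if its preimage in $V$ is. Therefore
\begin{equation}\label{eq:contract}
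\text{the cuts of $\Gamma/F$ are the cuts of $\Gamma$ disjoint from $F$.}
\end{equation}

\subsection{Log stacks and log curves}\label{subsec:curves}
A stack with log structure $X$ \emph{represents} a category $\mathbf{X}$ fibred over log schemes if $\mathbf{X}$ is equivalent to the category of log schemes over $X$. As in \cite{spelier}, we then write $X=\Min(\mathbf{X})$. The category $\LC$ of log curves is represented by the algebraic stack $\Mf$, with the log structure given by its boundary (\cite{kato}, \cite[Appendix~A]{GS}).

We use the usual local description of $\Mf$ (\cite[\S1]{DM}, \cite{kato}; see also \cite[Section~3]{HMOP}). Let $C$ be a prestable curve over an algebraically closed field $k$, with dual graph $\Gamma=(V,E)$. There are a log scheme $U$, a strict smooth map $U\to\Mf$, a lift $u\in U(k)$ of $C$, and a strict smooth map
\[
x=(x_e)_{e\in E}\colon U\to\A^E=\Spec\Z[\N^E],\qquad x(u)=0,
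\]
with the following properties.
\begin{enumerate}
\item[(U1)] \'Etale locally at the node $e$ of $C$, the curve over $U$ is given by an equation $z_ez'_e=x_e$.
\item[(U2)] The dual graph at any geometric point of $U$ is obtained from $\Gamma$ by contracting the edges with $x_e\neq0$. Each remaining edge $e$ has as its length the class of $x_e$.
\end{enumerate}
We call $U$ a \emph{standard neighbourhood} of $C$. On any log scheme over $U$ we write $\ell(e)$ for the class of $x_e$, so contracted edges have length $0$.

\subsection{Log blowups}\label{subsec:blowups}
Let $I\subset\Mbar_X$ be a sheaf of ideals that is locally generated by a finite non-empty set of sections. The log blowup $\Bl_IX\to X$ has the following properties \cite[Section~III.2.6]{ogus}.
\begin{enumerate}
\item[(B1)] It is proper and log \'etale. It represents the subfunctor of those $S\to X$ for which $I$ generates a principal ideal at every geometric point of $S$.
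\item[(B2)] Suppose that $X\to\A^E$ is strict and that $I$ is generated by $q_1,\dots,q_n\in\N^E$. The locus in $\Bl_IX$ where $q_i$ generates is open and equal to $X\times_{\A^E}\Spec\Z[P]$, where $P\subset\Z^E$ is the saturation of the monoid generated by $\N^E$ and the $q_j-q_i$.
\end{enumerate}
Log blowups commute with base change. By smooth descent they exist, and are representable morphisms, when $X$ is an algebraic stack with log structure.

\section{The tropical input}\label{sec:trop}
Fix a graph $\Gamma=(V,E)$. In this section we show that the monoids giving our charts are free.

\begin{lemma}\label{lem:cuts}
Let $c,c'$ be cuts with an edge in common, and let $m\in c\setminus c'$ and $m'\in c'$. Then some cut contained in $c\cup c'$ contains both $m$ and $m'$.
\end{lemma}
\begin{proof}
Both ends of $m$ lie in one side $B$ of $c'$; call the other side $B'$. Delete the edges in $c\cup c'$, and let $X_1,X_2\subset B$ be the components containing the two ends of $m$. They lie on opposite sides of $c$. Each $X_i$ is adjacent to $B'$ in $\Gamma$. Otherwise it would meet no edge of $c'$, and so be an entire side of $c$; but each side of $c$ meets the common edge.

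Let $B_1$ be the component of $B\setminus X_2$ containing $X_1$, and let $B_2=B\setminus B_1$. As $B$ is connected, every component of $B\setminus X_2$ is adjacent to $X_2$, so $B_2$ is connected. The edges between $B_1$ and $B_2$ lie in $\partial X_2\subset c\cup c'$, and include $m$. Thus $B_1,B_2,B'$ partition $V$ into connected, pairwise adjacent sets. It follows that $\partial B_1$ and $\partial B_2$ are cuts contained in $c\cup c'$. Both contain $m$, and one of them contains $m'$.
\end{proof}

\begin{definition}
Let $\prec$ be a total order on $E$, and write $m(c)$ for the first edge of a cut $c$. Let $P_\prec\subset\Z^E$ be the monoid generated by $\N^E$ and the elements $e-m(c)$, for all cuts $c$ and all $e\in c$.

For an edge $e$, let $p(e)$ be the last edge in the set $\{m(c): c\ni e\}\setminus\{e\}$, and put $p(e)=0\in\Z^E$ if this set is empty. Define $y_e=e-p(e)\in P_\prec$.
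\end{definition}

\begin{proposition}\label{prop:free}
The elements $y_e$ form a basis of $\Z^E$ and generate $P_\prec$. In particular $P_\prec$ is free and saturated.
\end{proposition}
\begin{proof}
The $y_e$ form a basis because $p(e)$ is zero or precedes $e$. Let $Q$ be the monoid they generate. From $e=y_e+p(e)$ we get $\N^E\subset Q$ by induction.

We show by induction on $e$ that $e-m(c)\in Q$ for every cut $c\ni e$. This is clear if $m(c)$ is $e$ or $p(e)$. Otherwise $m(c)\prec p(e)=m(c')$ for some cut $c'\ni e$. Then $m(c)$ is the first edge of $c\cup c'$, and is not in $c'$. Lemma~\ref{lem:cuts} gives a cut $c''\subset c\cup c'$ containing $m(c)$ and $p(e)$, and necessarily $m(c'')=m(c)$. By the induction hypothesis for $p(e)$,
\[
e-m(c)=y_e+\bigl(p(e)-m(c'')\bigr)\in Q.\qedhere
\]
\end{proof}

\section{The stack of rich log curves and its compactification}\label{sec:stacks}
For a graph $\Gamma$, let $I_\Gamma\subset\N^E$ be the ideal generated by the sums $\sum_c e_c$, where one edge $e_c$ is chosen from each cut $c$. On a standard neighbourhood with graph $\Gamma$, it generates a sheaf of ideals in $\Mbar_U$. At a point with graph $\Gamma/F$, a cut meeting $F$ contains an edge of length $0$ and can be dropped from the sums. By \eqref{eq:contract}, the stalk at that point is $I_{\Gamma/F}$. The stalks are thus intrinsic, so these sheaves descend to a sheaf of ideals $I\subset\Mbar_\Mf$. We define
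\[
\Wf=\Bl_I\Mf,\qquad \Wf_U=U\times_\Mf\Wf.
\]
The stack $\Wf$ is algebraic. By (B1), the map $\Wf\to\Mf$ is proper, log \'etale, and an isomorphism over the locus of smooth curves.

\begin{theorem}\label{thm:weak}
The stack $\Wf$ represents $\WRLC$. It is smooth over $\Z$, and the smooth curves are dense in it.
\end{theorem}
\begin{proof}
At a geometric point of the base of a log curve, $I$ generates a principal ideal if and only if one of the sums $\sum_c\ell(e_c)$ is smallest. Changing one $e_c$ at a time and cancelling the other terms, we see that a sum is smallest if and only if each $e_c$ is a shortest edge of $c$. So the first claim is (B1).

Let $U$ be a standard neighbourhood and $\prec$ a total order on its set of edges $E$. Apply (B2) to the generator $\sum_c m(c)$. As $P_\prec$ is saturated, the locus in $\Wf_U$ where every $m(c)$ is a shortest edge of $c$ is the open subscheme
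\begin{equation}\label{eq:chart}
W_\prec=U\times_{\A^E}\Spec\Z[P_\prec].
\end{equation}
These charts cover $\Wf_U$: given a geometric point, choose $\prec$ so that $e\prec e'$ whenever $\ell(e)<\ell(e')$. Each chart is smooth over $\Spec\Z[P_\prec]$, which is an affine space by Proposition~\ref{prop:free}. Hence $\Wf$ is smooth. The preimage of the torus is dense in $W_\prec$, since smooth maps are open, and the curves over it are smooth by (U2).
\end{proof}

\begin{theorem}\label{thm:rich}
The points at which the universal log curve over $\Wf$ is rich form a dense open substack $\Rf$. With the log structure restricted from $\Wf$, it represents $\RLC$. In particular, $\Min(\RLC)=\Rf$ is algebraic, smooth over $\Z$ and log \'etale over $\Mf$.
\end{theorem}
\begin{proof}
Let $w$ be a rich geometric point of $\Wf$, and let $U$ be a standard neighbourhood of its underlying curve. The finitely many equalities $\ell(e)=\ell(e')$ that express richness at $w$ hold on an open neighbourhood of $w$ in $\Wf_U$. By \eqref{eq:contract}, all points of this neighbourhood are rich. So $\Rf$ is open. It is dense because it contains the smooth curves.

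Rich curves are weakly rich. It therefore remains to show that the curve classified by a map $f\colon S\to\Wf$ is rich at a geometric point $s$ if and only if $f(s)\in\Rf$. The dual graphs at $s$ and $f(s)$ are the same, and the lengths correspond under
\[
f^*\colon\Mbar_{\Wf,f(s)}\to\Mbar_{S,s}.
\]
Let $c$ be a cut, and let $m$ be a shortest edge of $c$ at $f(s)$. For $e\in c$, the difference $\ell(e)-\ell(m)$ lies in the monoid $\Mbar_{\Wf,f(s)}$. A map of log structures sends non-units to non-units, so this difference is zero if and only if its image under $f^*$ is zero. Thus the edges of $c$ have equal lengths at $s$ if and only if they do at $f(s)$.
\end{proof}

This proves Theorem~\ref{thm:B} and the first half of Theorem~\ref{thm:A}.

\section{Comparison to Main\`o's enriched structures}\label{sec:maino}
Fix a prestable curve $C$ over an algebraically closed field $k$, with dual graph $\Gamma=(V,E)$. Write $\Rf_C\subset\Wf_C$ for the fibres over $C$ of the underlying stacks.

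A regular smoothing $\Ccal$ is a map $\Spec k[[t]]\to\Mf$ sending the generic point to a smooth curve. By the valuative criterion of properness it lifts uniquely to $\Wf$. We call the image $w(\Ccal)\in\Wf_C(k)$ of the closed point the \emph{limit} of $\Ccal$. This definition involves no choices.

\begin{theorem}\label{thm:maino}
The rule $(\Ocal_{\Ccal}(C_v)|_C)_{v\in V}\mapsto w(\Ccal)$ is a well-defined bijection from the set of enriched structures on $C$ to $\Rf_C(k)$.
\end{theorem}

To compute both sides, fix a standard neighbourhood $(U,u)$ of $C$, coordinates $z_e,z'_e$ as in (U1), and a total order $\prec$ on $E$. Since $U\to\Mf$ is smooth, every regular smoothing lifts to a $k[[t]]$-point of $U$ through $u$. We choose a lift for each. By (U1) and (U2), a $k[[t]]$-point through $u$ gives a regular smoothing if and only if
\[
x_e(t)=a_et+O(t^2)\quad\text{with }a_e\in k^\times\text{ for all }e\in E.
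\]
We call $a=(a_e)_{e\in E}$ the \emph{direction} of the smoothing. Every $a\in(k^\times)^E$ is the direction of such a point, because $x\colon U\to\A^E$ is smooth. The next two propositions hold for any choice of lifts.

\begin{proposition}\label{prop:limit}
The limits of regular smoothings are exactly the points of $\Rf_C(k)$. Smoothings with directions $a$ and $a'$ have the same limit if and only if $a_e/a'_e$ is constant on every cut.
\end{proposition}
\begin{proof}
At a point of $\Rf_C$ every edge of a cut is shortest, so $\Rf_C$ lies in the chart $W_\prec$. By \eqref{eq:chart}, the $k$-points of $W_\prec$ over $u$ are the monoid maps $\phi\colon P_\prec\to(k,\cdot)$ with $\phi(e)=0$ for all $e\in E$. Such a point is determined by the values $\phi(e-m(c))$ for $e\in c$, and is rich if and only if all these values are non-zero.

A smoothing with direction $a$ gives a homomorphism $\Z^E\to k((t))^\times$, $e\mapsto x_e(t)$. Each $x_e(t)$ has valuation $1$, so this homomorphism sends $P_\prec$ into $k[[t]]$, and defines the lift to $\Wf$. Setting $t=0$, we find that the limit is the point with
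\begin{equation}\label{eq:limit}
\phi(e-m(c))=a_e/a_{m(c)}\qquad\text{for all cuts $c$ and all }e\in c.
\end{equation}
This shows that limits are rich, and proves the second claim.

Conversely, let $\phi$ be a rich point. Define a homomorphism $\chi\colon\Z^E\to k^\times$ on the basis $(y_e)$ by $\chi(y_e)=\phi(y_e)$ if this is non-zero, and $\chi(y_e)=1$ otherwise. As the $y_e$ generate $P_\prec$, the map $\chi$ agrees with $\phi$ wherever $\phi$ is non-zero. So \eqref{eq:limit} holds with $a_e=\chi(e)$, and $\phi$ is a limit.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $c$ be a cut, and let $Y,Z\subset C$ be the subcurves given by its sides. Let $\Ccal,\Ccal'$ be regular smoothings with directions $a,a'$. Then $\Ocal_{\Ccal}(Y)|_C\cong\Ocal_{\Ccal'}(Y)|_C$ if and only if $a_e/a'_e$ is constant on $c$.
\end{proposition}
\begin{proof}
Let $D=Y\cap Z$, the set of nodes in $c$. The restriction of $\Ocal_{\Ccal}(Y)$ to $Z$ is $\Ocal_Z(D)$. Multiplication by $t$ identifies $\Ocal_{\Ccal}(Y)$ with $\Ocal_{\Ccal}(-Z)$, whose restriction to $Y$ is $\Ocal_Y(-D)$.

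At a node $e\in c$, name the coordinates so that $Y$ is given by $z_e=0$ and $Z$ by $z'_e=0$. Then $1/z_e$ is a local generator of $\Ocal_{\Ccal}(Y)$, and $t/z_e=(t/x_e(t))\,z'_e$. Hence $\Ocal_{\Ccal}(Y)|_C$ is obtained by glueing $\Ocal_Z(D)$ to $\Ocal_Y(-D)$ along the isomorphisms of fibres
\[
\Ocal_Z(D)|_e\to\Ocal_Y(-D)|_e,\qquad 1/z_e\mapsto a_e^{-1}z'_e\qquad(e\in c).
\]
The coordinates were fixed over $U$, so in this description only the scalars $a_e$ depend on the smoothing. The curves $Y$ and $Z$ are proper, reduced and connected, so the automorphisms of a line bundle on either of them are the elements of $k^\times$. Two glueings therefore give isomorphic line bundles exactly when they differ by one common scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maino}]
By taking tensor products, the bundles $\Ocal_{\Ccal}(C_v)|_C$ determine $\Ocal_{\Ccal}(Y)|_C$ for every side $Y$ of a cut. The converse also holds. Each connected component of $V\setminus\{v\}$ is a side of a cut, because all the other components are adjacent to $v$. If $Y_1,\dots,Y_n$ are the corresponding subcurves, then $C_v+\sum_iY_i$ is the divisor of $t$, so
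\[
\Ocal_{\Ccal}(C_v)|_C\cong\bigotimes_i\Ocal_{\Ccal}(-Y_i)|_C.
\]
By Proposition~\ref{prop:glue}, smoothings with directions $a,a'$ thus give the same enriched structure if and only if $a_e/a'_e$ is constant on every cut. The theorem now follows from Proposition~\ref{prop:limit}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
Limits are compatible with isomorphisms of curves, so letting $C$ vary identifies the groupoid $\Rf(k)$ with the groupoid of prestable curves over $k$ with an enriched structure. The bijection is the same as that of \cite[Section~5]{spelier}: a regular smoothing with its divisorial log structure is a rich log curve, and by uniqueness its classifying map is the lift used to define $w(\Ccal)$.
\end{remark}

\section{\texorpdfstring{The extension to $r$-rich log curves}{The extension to r-rich log curves}}
Fix an integer $r\ge1$. A \emph{weighting} of a cut $c$ assigns a positive divisor $\mu_e$ of $r$ to each $e\in c$. The following two conditions from \cite{spelier} are imposed at all geometric points. A log curve is \emph{weakly $r$-rich} if for every weighted cut one of the elements $\mu_e\ell(e)$ is smallest. It is \emph{$r$-rich} if the lengths in each cut have the form $\ell(e)=\lambda_eb$, for one element $b$ of the characteristic monoid and positive divisors $\lambda_e$ of $r$. The second condition implies the first, and is equivalent to the following one:
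\begin{equation}\label{eq:rrich}
\text{every cut has a weighting for which all the $\mu_e\ell(e)$ are equal.}
\end{equation}
In one direction, take $\mu_e=r/\lambda_e$. For the other, rationally proportional lengths generate a cyclic group. So they can be written as $\lambda_eb$ with $\lambda_e>0$ and $\gcd_e\lambda_e=1$, and $b$ lies in the monoid by saturation. If the integers $\mu_e\lambda_e$ have a common value $n$, then $n$ divides every $r\lambda_e$, and hence $\lambda_e\mid n\mid r$.

\begin{theorem}
Weakly $r$-rich log curves are represented by a log blowup $\Wf_r$ of $\Mf$. The $r$-rich log curves are represented by a dense open substack $\Rf_r\subset\Wf_r$, which is smooth over $\Z$.
\end{theorem}
\begin{proof}
In the definition of $I_\Gamma$, choose one term $\mu_ee$ from each weighted cut instead of one edge from each cut. The arguments of Section~\ref{sec:stacks} for representability, openness and density did not need the chart monoids to be free. They apply with the elements $\mu_e\ell(e)$ in place of the lengths and \eqref{eq:rrich} in place of richness. It remains to prove smoothness.

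Let $w$ be a geometric point of $\Rf_r$, and let $U$ be a standard neighbourhood of its curve. By (B2), $w$ lies in a chart $U\times_{\A^E}\Spec\Z[P]$. Here $P$ is generated, up to saturation, by the edges and the differences $\mu_ee-\mu_mm$, where $e$ runs over a weighted cut and $\mu_m\ell(m)$ is smallest in that cut at $w$. We shrink the chart by inverting in $P$ the generators that have length $0$ at $w$.

Let $T$ be the quotient of $E$ by the equivalence relation generated by lying in a common cut. The lengths in a class $\tau\in T$ are proportional, so we can write them as $\lambda_eb_\tau$ with $\gcd_{e\in\tau}\lambda_e=1$. Define a surjection $\pi\colon\Z^E\to\Z^T$ by $\pi(e)=\lambda_e\tau$ for $e\in\tau$. Each generator $q$ of $P$ is supported on one class $\tau$, and if $\pi(q)=n\tau$ then $q$ has length $nb_\tau$. Hence $\pi(P)\subset\N^T$, and the inverted generators lie in $\ker\pi$. By \eqref{eq:rrich} they span a subgroup of finite index in $\ker\pi$. As $P$ is saturated and contains $\N^E$, we conclude that
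\[
P=\pi^{-1}(\N^T)\cong\N^T\oplus\Z^{|E|-|T|}.
\]
So $\Spec\Z[P]$ is smooth over $\Z$, and so is the chart.
\end{proof}

\end{document}
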